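\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem*{conj}{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathfrak F}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\title[Einstein--Maxwell metrics on weighted projective spaces]{Conformally K\"ahler, Einstein--Maxwell metrics on weighted projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Apostolov and Maschler conjectured that a compact toric orbifold carries a conformally K\"ahler, Einstein--Maxwell metric with given Killing potential $f$ exactly when it is $K$-polystable. They proved this in complex dimension $m=2$ for $b_2\le 2$. We prove the conjecture for $b_2=1$ when $m=3$, and in every dimension when the values of $f$ at the fixed points, the smallest one excepted, differ by a factor of at most $2$. In these cases the Futaki invariant is the only obstruction. The proof rests on an explicit formal solution, valid on every simplex with vanishing Futaki invariant. As an application, we determine which weighted projective threefolds carry a toric metric of this kind, and obtain new examples in all higher dimensions. We also confirm that for $b_2=2$ the Futaki invariant is not the only obstruction.
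\end{abstract}
\maketitle

\section{Introduction}
\subsection{Toric conformally K\"ahler, Einstein--Maxwell metrics}
Let $g$ be a K\"ahler metric and $f$ a positive Killing potential for $g$. The Hermitian metric $f^{-2}g$ is called \emph{conformally K\"ahler, Einstein--Maxwell} (cKEM) if its scalar curvature is constant \cite{AM}.

Let $(M,\omega,\T)$ be a compact symplectic toric orbifold of real dimension $2m$, with labelled Delzant polytope $(\Delta,\bL)$. The number of facets of $\Delta$ is $m+b_2(M)$. We call a cKEM metric \emph{toric} if $g$ is $\T$-invariant and $\omega$-compatible. Then $f$ is an affine function on $\Delta$, and $g$ is given by a symplectic potential $u\in\mathcal S(\Delta,\bL)$. By \cite[\S3]{AM}, the cKEM condition is
\begin{equation}\label{ckem}
-\sum_{i,j}\big(f^{1-2m}\bH^u_{ij}\big)_{,ij}=c\,f^{-1-2m},\qquad \bH^u=\Hess(u)^{-1}.
\end{equation}
Define a measure on each facet $F_j$ by $dL_j\wedge d\sigma=-d\mu$, and put
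\[
\F(\varphi)=2\int_{\partial\Delta}\varphi f^{1-2m}\,d\sigma-c\int_\Delta\varphi f^{-1-2m}\,d\mu .
\]
The constant $c>0$ is determined by $\F(1)=0$. The \emph{Futaki invariant} is the restriction of $\F$ to affine functions. The triple $(\Delta,\bL,f)$ is \emph{$K$-polystable} if $\F\ge0$ on convex piecewise affine functions, with equality only on affine ones. The following is Conjecture~1 of \cite{AM}, modelled on \cite{Do}. (We use the numbering of the arXiv version of \cite{AM}.)

\begin{conj}
Equation \eqref{ckem} has a solution in $\mathcal S(\Delta,\bL)$ if and only if $(\Delta,\bL,f)$ is $K$-polystable.
\end{conj}

\subsection{Motivation and earlier work}
The conjecture is established in \cite[\S\S4--5]{AM} for $m=2$ and $b_2\le2$. For $b_2=2$ the solutions are ambitoric. For $b_2=1$ they are Einstein, and the weighted projective plane with weights $a_0\ge a_1\ge a_2$ carries one exactly when $a_0<a_1+a_2$. Both arguments are special to real dimension four.

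For smooth $M$, existence is now known to be equivalent to a \emph{uniform} form of $K$-stability. This rests on the estimates of Chen--Cheng \cite{CC}, their weighted versions \cite{DJL,HL}, and the work of Jubert--Pan \cite{JP}, which removes a log-concavity hypothesis that $f^{1-2m}$ does not satisfy. These results do not say whether a given polytope is stable, nor whether piecewise affine functions suffice to decide it. For $m\ge3$ and non-constant $f$, the existence results we know come from products and the Calabi ansatz \cite{FO,AMT}, from deformations \cite{La}, and from a sufficient condition of Zhou--Zhu type \cite{ZZ,DJ}.

\subsection{Outline of the main results}
We take up the case $b_2=1$, $m\ge3$. Then $\Delta$ is a simplex, and $M$ is a weighted projective space up to an orbifold cover. Let $f_0\le\dots\le f_m$ be the values of $f$ at the vertices. Our main result, Theorem~\ref{main}, proves the conjecture
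\begin{itemize}
\item for every $f$, when $m=3$;
\item for every $m$, when $f_m\le 2f_1$ (with no condition on $f_0$).
\end{itemize}
In both cases a solution exists as soon as the Futaki invariant vanishes.

Section~\ref{s:setting} reduces the problem to one with polynomial weights. In Section~\ref{s:formal} we solve the linear equation underlying \eqref{ckem} in closed form, for all $m$ and all $f$ with vanishing Futaki invariant. The solution is obtained by differentiating a family of orthotoric tensors with respect to a parameter. Its positivity is studied in Section~\ref{s:positive}.

Section~\ref{s:wps} deals with the choice of $f$ on $\C P^m_{a_0,\dots,a_m}$, where $a_0\ge\dots\ge a_m$. Writing $h_n$ for the complete symmetric polynomial of degree $n$, we are led to the inequality
\begin{equation}\label{star}
a_0+\dots+a_m<m\,\frac{h_{m-1}(a_1,\dots,a_m)}{h_{m-2}(a_1,\dots,a_m)},
\end{equation}
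which for $m=2$ is $a_0<a_1+a_2$. Theorem~\ref{wps} shows that \eqref{star} is necessary and sufficient for the existence of a toric cKEM metric when $m=3$. It is sufficient in every dimension when $4a_1\le5a_m$.

In Section~\ref{s:further} we exhibit unstable quadrilaterals with vanishing Futaki invariant, as anticipated in \cite[Rem.~6]{AM}, and state what we leave open. In particular, we do not remove the condition $f_m\le2f_1$ when $m\ge4$.

\section{The setting}\label{s:setting}
\subsection{Weights and projective twists}
For smooth positive functions $v,w$ on $\Delta$, consider
\begin{equation}\label{weighted}
-\sum_{i,j}(v\bH^u_{ij})_{,ij}=w,\qquad
\F^{v,w}(\varphi)=2\int_{\partial\Delta}\varphi v\,d\sigma-\int_\Delta\varphi w\,d\mu.
\end{equation}
We call $(\Delta,\bL,v,w)$ \emph{uniformly $K$-stable} if $\F^{v,w}$ vanishes on affine functions and there are $\delta>0$ and an interior point $\mu_0$ such that $\F^{v,w}(\varphi)\ge\delta\int_\Delta\varphi\,d\mu$ for all smooth convex $\varphi$ with $\varphi\ge\varphi(\mu_0)=0$. Our only analytic input is the following.

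\begin{thm}[\cite{Ju,DJL,JP}]\label{analytic}
If $(\Delta,\bL)$ is the Delzant polytope of a smooth compact toric manifold and $(\Delta,\bL,v,w)$ is uniformly $K$-stable, then \eqref{weighted} has a solution in $\mathcal S(\Delta,\bL)$.
\end{thm}
Indeed, uniform stability makes the weighted Mabuchi energy coercive relative to $\T^{\C}$ (\cite[\S7]{Ju}, see also \cite[\S5]{DJL}), and coercivity implies existence \cite[Thm.~B]{JP}.

Suppose that $\bH$ is a smooth symmetric tensor on $\Delta$ such that $\bH(dL_j,\cdot)=0$ on $F_j$ and $\bH(dL_j,dL_j)=\rho_jL_j+O(L_j^2)$, for constants $\rho_j$. Then
\begin{equation}\label{parts}
\int_\Delta v\ip{\bH,\Hess\varphi}\,d\mu=\int_\Delta\varphi\sum_{i,j}(v\bH_{ij})_{,ij}\,d\mu+\sum_j\rho_j\int_{F_j}\varphi v\,d\sigma .
\end{equation}
This is \cite[Lemma~2]{AM} when all $\rho_j=2$, and the same proof applies in general. A smooth convex $u$ on the interior of $\Delta$ lies in $\mathcal S(\Delta,\bL)$ when $\bH^u$ satisfies these conditions with $\rho_j=2$ and is positive definite along the interior of each face.

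The next lemma is the twist of Apostolov--Calderbank \cite{AC}, written for general weights.

\begin{lemma}\label{twist}
Let $\lambda$ be a positive affine function on $\Delta$, and take the origin inside $\Delta$. Let $\tilde\Delta$ be the image of $\Delta$ under $\tilde\mu=\mu/\lambda$, with labels $\tilde L_j=L_j/\lambda$ and weights $\tilde v=\lambda^{m+1}v$, $\tilde w=\lambda^{m+2}w$. The map $\varphi\mapsto\tilde\varphi=\varphi/\lambda$ preserves affine and convex functions, and $\F^{\tilde v,\tilde w}(\tilde\varphi)=\lambda(0)\F^{v,w}(\varphi)$. It preserves uniform $K$-stability and identifies the solutions of \eqref{weighted} on the two polytopes.
\end{lemma}
\begin{proof}
Extend $\varphi$ to a homogeneous function of degree one on the cone over $\Delta$. Then $\tilde\varphi$ is its restriction to $\{\lambda=1\}$. Hence $\Hess\tilde\varphi=\lambda^{-1}\Hess\varphi$ as tensors. Also $d\tilde\mu=\lambda(0)\lambda^{-m-1}d\mu$ and $d\tilde\sigma=\lambda(0)\lambda^{-m}d\sigma$. This proves the assertions on functions and on stability.

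The tensor $\bH^{\tilde u}=\lambda\bH^u$ satisfies the boundary conditions for $\tilde\bL$ exactly when $\bH^u$ does for $\bL$. By \eqref{parts}, $u$ is a solution if and only if $\F^{v,w}(\varphi)=\int v\ip{\bH^u,\Hess\varphi}d\mu$ for all smooth $\varphi$. Both sides are multiplied by $\lambda(0)$ under the twist.
\end{proof}

\subsection{Symmetric polynomials}
For a list $X=(X_1,\dots,X_N)$ we have $\sum_nh_n(X)s^n=\prod_j(1-X_js)^{-1}$, and $h_n=0$ for $n<0$. We write $(X,z)$ for the list with $z$ appended. The following rules come from the generating function:
\begin{gather}
h_n(X,z)-h_n(X,z')=(z-z')h_{n-1}(X,z,z'),\label{h1}\\
\sum_jh_n(X,X_j)=(N+n)h_n(X),\qquad \sum_jX_jh_n(X,X_j)=(n+1)h_{n+1}(X).\label{h2}
\end{gather}
Since $\partial h_n/\partial X_j=h_{n-1}(X,X_j)$, we get $\frac{d}{ds}h_n(X+s)=(N+n-1)h_{n-1}(X+s)$. By Dirichlet's integral,
\begin{equation}\label{h3}
h_n(X)=\binom{N+n-1}{n}\times\Big(\text{mean of }\big(\textstyle\sum X_jx_j\big)^n\text{ over the standard simplex}\Big).
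\end{equation}
Finally, for $N\ge2$ positive entries the ratio $h_n/h_{n-1}$ is strictly decreasing in $n\ge1$, because $h_n^2-h_{n-1}h_{n+1}$ is a Schur polynomial. We refer to this as \emph{log-concavity}.

\subsection{Simplices}
From now until Section~\ref{s:further}, $\Delta$ is a simplex, $m\ge3$, and
\[
k=m-2 .
\]
There are unique $a_l>0$ with $\sum_{l=0}^ma_lL_l=1$. For a weighted projective space they are proportional to the weights. The functions $y_l=a_lL_l$ are barycentric coordinates. Write $f=\sum f_ly_l$ and put
\[
b_l=1/f_l,\qquad b=(b_0,\dots,b_m),\qquad r_l=a_l/b_l,\qquad h_n=h_n(b).
\]
We number the vertices so that $b_0\ge\dots\ge b_m$.

Now twist by $\lambda=f$. The new polytope is the simplex $\Sigma$ with barycentric coordinates $x_l=f_ly_l/f$ and labels $x_l/r_l$. Its weights are $\beta^k$ and $c\beta^{k+1}$, where $\beta=1/f=\sum b_lx_l$. For a function $\varphi$ on $\Sigma$, set
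\[
I^\kappa=\int_\Sigma\varphi\beta^\kappa\,dx,\qquad I_l^\kappa=\int_{\{x_l=0\}}\varphi\beta^\kappa\,d\sigma_l ,
\]
where $d\sigma_l$ is the measure defined by the label $x_l$. Up to a positive factor, $\F$ becomes
\[
\mathcal L(\varphi)=\sum_lr_lI_l^k-\frac c2I^{k+1}.
\]

\section{A formal solution}\label{s:formal}
\subsection{Orthotoric tensors}
At an interior point $x$ of $\Sigma$, define
\[
\nu=(\sqrt{x_l})_l,\qquad B=\operatorname{diag}(b_l),\qquad \zeta=B\nu/\sqrt\beta,\qquad T=B-\zeta\zeta^{\mathsf T}.
\]
Then $|\nu|=1$, $T\nu=0$ and $\ip{\zeta,\nu}=\sqrt\beta$. Every covector can be written uniquely as $\sum\theta_l\,dx_l$ with $\sum x_l\theta_l=0$. We associate to it the vector $q=(\sqrt{x_l}\,\theta_l)_l\in\nu^\perp$. Quadratic forms on $\nu^\perp$ thus become symmetric tensors on $\Sigma$. We write $\bH_0$ for $|q|^2$, and $P(T)$ for $\ip{q,P(T)q}$ when $P$ is a polynomial.

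On expanding, $P(T)$ is a polynomial in $1/\beta$ and in the sums $\sum x_lb_l^i\theta_l^j$. It is therefore smooth on $\Sigma$ and depends smoothly on $b$. For the covector $dx_l$ we have $q=\sqrt{x_l}\,e_l-x_l\nu$, and $Te_l=b_le_l+O(\sqrt{x_l})$. Hence \eqref{parts} applies to $P(T)$ and the labels $x_l$, with $\rho_l=P(b_l)$.

The next lemma uses the orthotoric coordinates of \cite{Br,ACGT}. Weighted equations were separated in these coordinates in \cite{AMT,AC}.

\begin{lemma}\label{separable}
Let $n\ge0$ and $\kappa\in\{n,n+1\}$. For every smooth $\varphi$,
\begin{multline}\label{sep}
\sum_lh_n(b,b_l)I_l^\kappa+\kappa(\kappa+1)h_{n+1}I^{\kappa-1}-(\kappa+m)(\kappa+m+1)h_nI^\kappa\\
=\int_\Sigma\beta^\kappa\ip{h_n(b,T),\Hess\varphi}\,dx .
\end{multline}
If the $b_l$ are distinct, the eigenvalues of $T$ on $\nu^\perp$ satisfy $b_{j-1}>t_j>b_j$ for $1\le j\le m$.
\end{lemma}
\begin{proof}
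By continuity we may assume that the $b_l$ are distinct. Put
\[
\Pi=\prod_lb_l,\qquad \Theta(\xi)=\prod_l(1-b_l\xi),\qquad p(\xi)=\Theta(\xi)\sum_l\frac{b_lx_l}{1-b_l\xi}.
\]
The polynomial $p$ has degree $m$, leading coefficient $(-1)^m\Pi$, and $p(0)=\beta$. It has one root $\xi_j$ in each interval $(1/b_{j-1},1/b_j)$. So $\beta=\Pi\,\xi_1\cdots\xi_m$. The $\xi_j$ are coordinates on the interior of $\Sigma$, and $x$ is an affine function of their elementary symmetric functions.

Differentiating $p(\xi_j)=0$ shows that $d\xi_j$ corresponds to
\[
q=-\frac{\Theta(\xi_j)}{p'(\xi_j)}\,V_j,\qquad V_j=(1-\xi_jB)^{-1}B\nu .
\]
From $p(\xi_j)=0$ we get $\ip{B\nu,V_j}=-\beta/\xi_j$, and hence $TV_j=V_j/\xi_j$. Also $|V_j|^2=(p/\Theta)'(\xi_j)=p'(\xi_j)/\Theta(\xi_j)$. Thus $t_j=1/\xi_j$ and
\[
P(T)=\sum_j\frac{P(1/\xi_j)\Theta(\xi_j)}{p'(\xi_j)}\,\partial_{\xi_j}\otimes\partial_{\xi_j}.
\]

As $x$ is affine in each $\xi_j$, we have $\Hess\varphi(\partial_{\xi_j},\partial_{\xi_j})=\partial_{\xi_j}^2\varphi$. The density of $dx$ is a constant multiple of the Vandermonde determinant, whose quotient by $p'(\xi_j)$ does not depend on $\xi_j$. Integrating by parts against compactly supported functions gives
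\[
\sum_{i,j}\big(\beta^\kappa P(T)_{ij}\big)_{,ij}=\beta^\kappa\sum_j\frac{G''(\xi_j)}{\xi_j^\kappa\,p'(\xi_j)},\qquad G(\xi)=\xi^\kappa P(1/\xi)\Theta(\xi).
\]
Take $P=h_n(b,\cdot)$. Since $\sum h_i\xi^i=1/\Theta$,
\[
G=\xi^{\kappa-n}\,\Theta\sum_{i\le n}h_i\xi^i=\xi^{\kappa-n}-h_{n+1}\xi^{\kappa+1}+\dots+(-1)^{m+1}\Pi\,h_n\xi^{\kappa+m+1},
\]
and the first term has zero second derivative. The sum $\sum_j\xi_j^i/p'(\xi_j)$ equals $-1/\beta$ for $i=-1$, vanishes for $0\le i\le m-2$, and equals $(-1)^m/\Pi$ for $i=m-1$. So the double divergence is
\[
\kappa(\kappa+1)h_{n+1}\beta^{\kappa-1}-(\kappa+m)(\kappa+m+1)h_n\beta^\kappa,
\]
and \eqref{parts} gives \eqref{sep}.
\end{proof}

\subsection{The Einstein--Maxwell weights}
Identity \eqref{sep} does not pair the boundary weight $\beta^k$ with the interior weight $\beta^{k+1}$. To reach this pair we differentiate it in $b$.

By log-concavity $h_k^2\ne h_{k-1}h_{k+1}$. So there are unique constants $R,S$ such that the series
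\[
\sum_nU_ns^n=\frac{m-Rs+Ss^2}{\Theta(s)},\qquad U_n=mh_n-Rh_{n-1}+Sh_{n-2},
\]
satisfies $U_{k+1}=U_{k+2}=0$. From now on $P$ denotes the polynomial
\begin{equation}\label{P}
\begin{split}
P(z)&=Rh_k(b,z)-Sh_{k-1}(b,z)-(m-1)h_{k+1}(b,z)\\
&=h_{k+1}(b,z)-D(z),\qquad\text{where}\quad D(z)=\sum_{n=0}^kU_nz^{k+1-n}.
\end{split}
\end{equation}
We also introduce the smooth tensor
\[
\Lambda=\sum_{i+j+n=k}h_n\ip{\zeta,T^iq}\ip{\zeta,T^jq}.
\]

\begin{prop}\label{formal}
For every smooth $\varphi$,
\begin{equation}\label{key}
\sum_lP(b_l)I_l^k-2m(2m-1)h_kI^{k+1}=\int_\Sigma\beta^k\ip{P(T)-\Lambda,\Hess\varphi}\,dx .
\end{equation}
The Futaki invariant of $(\Delta,\bL,f)$ vanishes if and only if $a_l=Cb_lP(b_l)$ for all $l$, for some $C>0$. In that case $\mathcal L$ is $C$ times \eqref{key}.
\end{prop}
\begin{proof}
Replace each $b_l$ by $b_l+s$, and differentiate at $s=0$. Then $\dot\beta=1$, the space $\nu^\perp$ is unchanged, and $\dot T$ restricts to it as the form $|q|^2+\ip{\zeta,q}^2/\beta$. The term $|q|^2$ shifts the last argument of $h_{k+1}(b,T)$ along with the others, and the rank one term produces $\Lambda/\beta$. Since $m+k+2=2m$,
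\[
\frac{d}{ds}\big(\beta^{k+1}h_{k+1}(b,T)\big)=(m-1)\beta^kh_{k+1}(b,T)+2m\,\beta^{k+1}h_k(b,T)+\beta^k\Lambda .
\]
Differentiate \eqref{sep} for $(\kappa,n)=(k+1,k+1)$, and subtract $2m$ times \eqref{sep} for $(\kappa,n)=(k+1,k)$. The integrals $I_l^{k+1}$ cancel, leaving
\begin{multline*}
(m-1)\sum_lh_{k+1}(b,b_l)I_l^k+m(m-1)(m-2)h_{k+2}I^{k-1}\\
-2m(2m-1)(m-1)h_{k+1}I^k+2m(2m-1)h_kI^{k+1}\\
=\int_\Sigma\beta^k\ip{(m-1)h_{k+1}(b,T)+\Lambda,\Hess\varphi}\,dx .
\end{multline*}
Now take $R$ times \eqref{sep} for $(k,k)$, subtract $S$ times \eqref{sep} for $(k,k-1)$, and subtract the last identity. The coefficient of $I^{k-1}$ is $-(m-1)(m-2)U_{k+2}=0$, and that of $I^k$ is $2(m-1)(2m-1)U_{k+1}=0$. This proves \eqref{key}.

If $r_l=CP(b_l)$ for all $l$, then $\mathcal L$ is $C$ times \eqref{key}, because both vanish at $\varphi=1$. In particular the Futaki invariant vanishes.

Conversely, suppose that it vanishes. Define $C>0$ by $c/2=2m(2m-1)h_kC$ and put $\delta_l=r_l-CP(b_l)$. Then $\sum\delta_lI_l^k=0$ for $\varphi=x_j$. For this $\varphi$, Dirichlet's integral and \eqref{h1} give
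\[
\frac{(m+k)!}{k!}\,I_l^k=h_k(b,b_j)-b_lh_{k-1}(b,b_j)-\begin{cases}h_k&l=j,\\0&l\ne j.\end{cases}
\]
With $\rho=\sum\delta_l$ and $\rho'=\sum b_l\delta_l$, we obtain
\[
\delta_jh_k=\rho\,h_k(b,b_j)-\rho'h_{k-1}(b,b_j).
\]
Sum over $j$, first with coefficients $1$ and then with coefficients $b_j$. By \eqref{h2}, $\rho h_k=\rho'h_{k-1}$ and $\rho h_{k+1}=\rho'h_k$. So $\rho=\rho'=0$, and all $\delta_j$ vanish.
\end{proof}

\section{Positivity and existence}\label{s:positive}
We use the sublists
\[
b'=(b_1,\dots,b_m),\qquad b''=(b_2,\dots,b_m),\qquad b^\flat=(b_1,\dots,b_{m-1}),
\]
and write $h'_n=h_n(b')$.

\begin{lemma}\label{Ubound}
For $0\le n\le k$,
\[
U_n\le m\Big(h'_n-\frac{h'_{k+1}}{h'_k}h'_{n-1}\Big)\le\frac{m}{m-1}(k+1-n)\,h_n(b^\flat).
\]
The first inequality also holds if $b'$ is obtained by omitting any other entry of $b$.
\end{lemma}
\begin{proof}
Put $\rho=h'_{k+1}/h'_k$ and $W_n=m(h'_n-\rho h'_{n-1})$. The generating function of $W_n$ is $m(1-\rho s)(1-b_0s)/\Theta(s)$. Hence $U_n-W_n$ is a fixed linear combination of $h_{n-1}$ and $h_{n-2}$. It vanishes for $n=k+1$, so for some constant $\alpha$
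\[
U_n-W_n=\alpha\Big(h_{n-1}-\frac{h_k}{h_{k-1}}h_{n-2}\Big).
\]
By log-concavity the bracket is non-negative for $n\le k$ and negative for $n=k+2$. Also $U_{k+2}-W_{k+2}=-W_{k+2}\ge0$. Thus $\alpha\le0$, and $U_n\le W_n$ for $n\le k$. The ordering of $b$ was not used.

The second inequality is an equality for $n=0$. Since $h_n(b^\flat)=h'_n-b_mh'_{n-1}$, for $n\ge1$ it is equivalent to
\[
(k+1)\rho\ge n\,h'_n/h'_{n-1}+(k+1-n)b_m .
\]
By \eqref{h3}, $nh'_n/h'_{n-1}=(m+n-1)\gamma_n$, where $\gamma_n$ is the ratio of the moments of orders $n$ and $n-1$ of a function bounded below by $b_m$. So $\gamma_n$ is non-decreasing and at least $b_m$. Therefore $(k+1)\rho=(m+k)\gamma_{k+1}\ge(m+n-1)\gamma_n+(k+1-n)b_m$.
\end{proof}

\begin{prop}\label{pinched}
If $b_1\le2b_m$, then $P(T)-\Lambda\ge h_{k+1}(b'')\,\bH_0$.
\end{prop}
\begin{proof}
By continuity, assume that the $b_l$ are distinct and that $x$ is an interior point. Let $q_j,\zeta_j$ be the components of $q,\zeta$ along orthonormal eigenvectors of $T$ in $\nu^\perp$, and let $t=(t_1,\dots,t_m)$. Then
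\[
\Lambda=\sum_{i,j}h_k(b,t_i,t_j)\,\zeta_iq_i\zeta_jq_j\le\sum_iq_i^2\sum_jh_k(b,t_i,t_j)\,\zeta_j^2 .
\]
Since $B=T+\zeta\zeta^{\mathsf T}$, the quotient $\det(1-sB)/\det(1-sT)$ is
\[
\frac{\Theta(s)}{\prod_j(1-t_js)}=1-\beta s-\sum_j\frac{\zeta_j^2\,s}{1-t_js}.
\]
Divide by $(1-zs)\Theta(s)$ and compare the coefficients of $s^{k+1}$:
\[
\sum_jh_k(b,z,t_j)\zeta_j^2=h_{k+1}(b,z)-\beta h_k(b,z)-h_{k+1}(t,z).
\]
In view of \eqref{P}, it suffices to show that for $z=t_i$
\begin{equation}\label{diag}
h_{k+1}(t,z)+\beta h_k(b,z)-D(z)\ge h_{k+1}(b'').
\end{equation}

By interlacing, the list $t$ with $t_i$ removed dominates $b''$ entry by entry. Since $m-n\ge\frac m{m-1}(k+1-n)$,
\[
h_{k+1}(t,z)\ge\sum_{n=0}^{k+1}(m-n)h_n(b'')z^{k+1-n}\ge h_{k+1}(b'')+\frac m{m-1}\,z\,h_k(b'',z,z).
\]
By Lemma~\ref{Ubound} and \eqref{h1},
\[
D(z)\le\frac m{m-1}\,z\,h_k(b^\flat,z,z)=\frac m{m-1}\,z\Big(h_k(b'',z,z)+(b_1-b_m)h_{k-1}(b',z,z)\Big).
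\]
Finally $\beta\ge b_m$ and $z\le b_0$. As $(j+1)/j\ge m/(m-1)$ for $1\le j\le k$,
\[
h_k(b,z)\ge h_k(b',z,z)=\sum_{j=0}^k(j+1)z^jh'_{k-j}\ge\frac m{m-1}\,z\,h_{k-1}(b',z,z).
\]
So the left side of \eqref{diag} is at least
\[
h_{k+1}(b'')+\frac m{m-1}(2b_m-b_1)\,z\,h_{k-1}(b',z,z). \qedhere
\]
\end{proof}

\begin{prop}\label{three}
If $m=3$, then for every $b$ there is $\varepsilon>0$ with $P(T)-\Lambda\ge\varepsilon\bH_0$.
\end{prop}
\begin{proof}
Here $k=1$ and
\begin{equation}\label{P3}
P(z)=h_2+(h_1-U_1)z-2z^2,\qquad\Lambda=h_1\ip{\zeta,q}^2+2\ip{\zeta,q}\ip{\zeta,Tq}.
\end{equation}
Put $A_l=2h_1-U_1-2b_l$ and $d_l=h_2-h_1b_l$, so that $P_l:=P(b_l)=b_lA_l+d_l$. Substituting $T=B-\zeta\zeta^{\mathsf T}$ gives
\begin{align*}
\beta\,(P(T)-\Lambda)&=\beta\sum_lx_lP_l\theta_l^2-\Big(\sum_lx_lb_l\theta_l\Big)\Big(\sum_lx_lb_lA_l\theta_l\Big)\\
&=\sum_lx_l^2b_ld_l\theta_l^2+\sum_{i<j}x_ix_j\,Q_{ij},
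\end{align*}
where $Q_{ij}=b_jP_i\theta_i^2+b_iP_j\theta_j^2-b_ib_j(A_i+A_j)\theta_i\theta_j$.

Let $\eta_n$ be $h_n$ of the three entries other than $b_l$. Then $d_l=\eta_2>0$. By the first inequality of Lemma~\ref{Ubound},
\[
A_l=2\eta_1-U_1\ge(3\eta_2-\eta_1^2)/\eta_1\ge b_j\quad\text{for all }j\ne l.
\]
For $i<j$ we have $d_j=d_i+h_1(b_i-b_j)\ge(b_i-b_j)^2$. Therefore
\[
P_iP_j>b_ib_jA_iA_j+b_iA_id_j\ge b_ib_j\big(A_iA_j+(b_i-b_j)^2\big)=\tfrac14b_ib_j(A_i+A_j)^2 .
\]
So each $Q_{ij}$ is positive definite. Hence $\beta(P(T)-\Lambda)$ is at least a positive constant times $\sum_{i,j}x_ix_j\theta_i^2=\bH_0$.
\end{proof}

We can now state the main result. Deducing stability from a positive formal solution is an idea going back to \cite{Do}.

\begin{thm}\label{main}
Let $(M,\omega,\T)$ be a compact symplectic toric orbifold of real dimension $2m\ge6$ with $b_2(M)=1$. Let $f$ be a positive affine function on its polytope, with vertex values $f_0\le\dots\le f_m$. Suppose that $m=3$ or that $f_m\le2f_1$. Then the following are equivalent:
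\begin{enumerate}
\item[(i)] the Futaki invariant of $(\Delta,\bL,f)$ vanishes;
\item[(ii)] $(\Delta,\bL,f)$ is $K$-polystable;
\item[(iii)] $M$ carries a toric cKEM metric with Killing potential $f$.
\end{enumerate}
\end{thm}
\begin{proof}
The implication (iii)$\Rightarrow$(ii) is \cite[Cor.~3]{AM}, and (ii)$\Rightarrow$(i) is immediate.

Assume (i). Let $\varphi$ be smooth and convex on $\Sigma$, with $\varphi\ge\varphi(x_*)=0$ at the barycentre $x_*$. By Propositions~\ref{formal}, \ref{pinched} and \ref{three}, there is $\varepsilon>0$, independent of $\varphi$, such that
\[
\mathcal L(\varphi)\ge\varepsilon\int_\Sigma\ip{\bH_0,\Hess\varphi}\,dx=\varepsilon\Big(\sum_lI_l^0-m(m+1)I^0\Big).
\]
The equality is \eqref{sep} for $\kappa=n=0$. As in \cite{ZZ}, the divergence theorem shows that the bracket equals $(m+1)\int_\Sigma d\varphi(x-x_*)\,dx$. By convexity this is at least $(m+1)\int_\Sigma\varphi\,dx$. So the problem on $\Sigma$ is uniformly $K$-stable.

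Twist once more, by the sum of the labels of $\Sigma$. The new labels add up to $1$, so the new polytope is the Delzant simplex of the smooth manifold $\C P^m$. The new weights are smooth and positive. Theorem~\ref{analytic} provides a solution there, and Lemma~\ref{twist} carries it back to a solution of \eqref{ckem}.
\end{proof}

\section{Weighted projective spaces}\label{s:wps}
It remains to find the functions $f$ with vanishing Futaki invariant. In this section the weights are ordered, $a_0\ge\dots\ge a_m$, and $a'=(a_1,\dots,a_m)$. We use the volume minimization principle of Futaki--Ono \cite{FO}. As in the Yamabe problem \cite{Sch}, a concentrating test function rules out loss of compactness.

\begin{prop}\label{minimum}
If \eqref{star} holds, there is a positive affine $f$ with vanishing Futaki invariant and $b_0\ge\dots\ge b_m$.
\end{prop}
\begin{proof}
Consider the scale invariant function
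\[
f\mapsto\int_{\partial\Delta}f^{2-2m}d\sigma\Big/\Big(\int_\Delta f^{-2m}d\mu\Big)^{(m-1)/m}.
\]
Differentiation shows that the Futaki invariant vanishes at its critical points. Change variables from $y$ to $x$, for which $dx=\Pi^{-1}f^{-m-1}dy$, and use \eqref{h3}. Up to a constant factor the function becomes
\[
E(b)=\frac{\Pi^{1/m}}{h_{k+1}^{(m-1)/m}}\sum_l\frac{a_l}{b_l}\,h_k(b\setminus b_l)
=\frac{\Pi^{1/m}}{h_{k+1}^{(m-1)/m}}\Big(h_k\sum_l\frac{a_l}{b_l}-h_{k-1}\sum_la_l\Big).
\]
Here $b$ is any positive list, and $b\setminus b_l$ is $b$ with the entry $b_l$ removed.

Take a sequence with $\max b=b_i=1$ and $\min b\to0$, along which $E$ is bounded. We have $h_k(b\setminus b_l)\ge1$ for $l\ne i$, and $h_{k+1}$ is bounded. So $\Pi^{1/m}/\min b$ is bounded, which forces $b_l\to0$ for all $l\ne i$. Then $h_{k+1}\to1$, and the inequality of arithmetic and geometric means gives
\[
\liminf E\ge m\prod_{l\ne i}a_l^{1/m}\ge E_\infty:=m(a_1\cdots a_m)^{1/m}.
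\]

Next take $b_0=1$ and $b_l=\epsilon a_l/(1+\epsilon a_l)$ for $l\ge1$, and put $Z=\prod_{l\ge1}(1+\epsilon a_l)$. Since $h_n(1,X)=\sum_{j\le n}h_j(X)$, we have modulo $O(\epsilon^{k+2})$
\[
h_{k+1}=Z,\qquad h_k(b\setminus b_l)=\frac Z{1+\epsilon a_l}-\epsilon^{k+1}h_{k+1}(a'\setminus a_l)\quad(l\ge1).
\]
Also $h_k(b')=\epsilon^kh_k(a')+O(\epsilon^{k+1})$, and $\sum_{l\ge1}h_{k+1}(a'\setminus a_l)=mh_{k+1}(a')-h_1(a')h_k(a')$. Hence
\[
\frac E{E_\infty}=1+\frac{\epsilon^{k+1}}m\Big((a_0+\dots+a_m)h_k(a')-mh_{k+1}(a')\Big)+O(\epsilon^{k+2}).
\]
By \eqref{star}, $\inf E<E_\infty$, so the infimum is attained. Permuting $b$ changes only the sum $\sum a_l/b_l$, so a minimizer can be arranged in decreasing order.
\end{proof}

\begin{lemma}\label{weights}
Let $m\ge4$, $b_0\ge\dots\ge b_m$ and $a_l=Cb_lP(b_l)$ with $C>0$. If $4a_1\le5a_m$, then $b_1\le2b_m$.
\end{lemma}
\begin{proof}
Put $N_l=b_lh_k(b,b_l)/h_{k+1}$. These numbers are positive and non-increasing in $l$, and $\sum N_l=m-1$ by \eqref{h2}. Moreover $h_{k+1}(b,b_l)=h_{k+1}(1+N_l)$.

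Write $s=b_1$ and $t=b_m$. Comparing coefficients gives $(j+1)h_j(s,t)\le h_j(s,s,t,t)$. So by Lemma~\ref{Ubound} and $s\le b_0$,
\[
D(s)-D(t)\le\tfrac m{m-1}(s-t)h_k(b^\flat,s,s,t,t)\le\tfrac m{m-1}(s-t)h_k(b,s,t)=\tfrac m{m-1}h_{k+1}(N_1-N_m).
\]
Similarly $D(t)\le\frac m{m-1}\,t\,h_k(b^\flat,t,t)\le\frac m{m-1}h_{k+1}N_m$. By \eqref{P},
\[
P(s)-P(t)\ge-h_{k+1}\frac{N_1-N_m}{m-1},\qquad P(t)\ge h_{k+1}\Big(1-\frac{N_m}{m-1}\Big).
\]
With $\vartheta=b_1/b_m$, these give
\[
\frac{a_1}{a_m}\ge\vartheta\Big(1-\frac{N_1}{m-1}\Big).
\]

Suppose that $\vartheta>2$, and put $\chi=b_1h_k/h_{k+1}$. By log-concavity, $N_1\le\sum_{i\ge1}\chi^i$. If $\chi\le1/2$, then $N_1\le1$ and $a_1/a_m>4/3$. If $\chi>1/2$, then every $N_l$ exceeds $1/(2\vartheta)$, so $m-1\ge2N_1+(m-1)/(2\vartheta)$. In that case $a_1/a_m\ge\vartheta/2+1/4>5/4$. Either conclusion contradicts the hypothesis.
\end{proof}

For $m=3$, inequality \eqref{star} is also necessary.

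\begin{lemma}\label{necessary}
Let $m=3$ and $b_0\ge\dots\ge b_3$. Suppose that the numbers $a_l=b_lP(b_l)$ are positive. Then $a_0$ is the largest of them, and \eqref{star} holds.
\end{lemma}
\begin{proof}
Scale so that $b_1+b_2+b_3=1$. Put $\pi_n=b_1^n+b_2^n+b_3^n$, and define $\tau\in[0,1)$ by $3\pi_2=1+2\tau$. Then $b_1b_2+b_1b_3+b_2b_3=(1-\tau)/3$, and
\[
\eta:=h_2(b')=\frac{2+\tau}3>\pi_2,\qquad h_1=b_0+1,\qquad h_2=b_0^2+b_0+\eta .
\]
The product $\Theta(s)\sum U_ns^n$ has no cubic term. So $U_1=3e_3/e_2$, where $e_j$ are the elementary symmetric functions of $b$. Dropping the term $b_1b_2b_3$ from $e_3$ gives a lower bound, and Lemma~\ref{Ubound} gives an upper bound:
\begin{equation}\label{U1}
1-\tau-\frac{(1-\tau)^2}{3b_0}\le U_1\le1-\tau .
\end{equation}

Let $t=b_j$ with $j\ge1$. By \eqref{P3}, $a_0-a_j$ is $b_0-t$ times
\[
h_2+(h_1-U_1)(b_0+t)-2(b_0^2+b_0t+t^2)\ge b_0(1-t+\tau)+\eta+\tau t-2t^2\ge t(2+2\tau-3t).
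\]
Here we used $b_0\ge t$ and $\eta\ge t$. The last expression is positive because $3t^2\le1+2\tau$. So $a_0$ is the largest.

Put $\alpha=a_1+a_2+a_3$. Then \eqref{star} reads $a_0<\Psi$, where $\Psi=\frac\alpha2+\frac3{2\alpha}\sum_{j\ge1}a_j^2$. By \eqref{P3} and \eqref{U1},
\[
a_0=(2-U_1)b_0^2+\eta b_0\le(1+\tau)b_0^2+\big(\eta+\tfrac13(1-\tau)^2\big)b_0\le(1+\tau)(b_0^2+b_0).
\]
Put $\Phi_n=3\pi_{n+1}-\tau\pi_n$. From $\sum_{j\ge1}(a_j-\alpha b_j)^2\ge0$ we get
\[
\Psi\ge\sum_{j\ge1}(3b_j-\tau)a_j=h_2\Phi_1+(h_1-U_1)\Phi_2-2\Phi_3 .
\]
Now $\Phi_1=1+\tau$ and $\Phi_3\le(3b_1-\tau)\pi_3$. Also $\Phi_2\ge0$, because $\pi_3\ge\pi_2^2$. Since $h_1-U_1\ge b_1+\tau$, we obtain
\[
\Psi-a_0\ge(1+\tau)\eta-\big[(3b_1-5\tau)\pi_3+(b_1+\tau)\tau\pi_2\big].
\]
As $\eta>\pi_2$, it suffices to bound the bracket by $(1+\tau)\pi_2$. This is clear if $3b_1\le5\tau$. Otherwise, $\pi_3\le b_1\pi_2$ bounds it by $(3b_1^2-4b_1\tau+\tau^2)\pi_2$. We have $3b_1^2\le1+2\tau$, and $b_1\ge\pi_2$ gives $4b_1\tau\ge\tau+\tau^2$. The required bound follows.
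\end{proof}

\begin{thm}\label{wps}
Let $M=\C P^m_{a_0,\dots,a_m}$ with $a_0\ge\dots\ge a_m$.
\begin{enumerate}
\item[(a)] If $m=3$, then $M$ carries a toric cKEM metric if and only if \eqref{star} holds, that is,
\[
a_0(a_1+a_2+a_3)<2(a_1^2+a_2^2+a_3^2)+a_1a_2+a_1a_3+a_2a_3 .
\]
\item[(b)] If $m\ge4$, $4a_1\le5a_m$ and \eqref{star} holds, then $M$ carries a toric cKEM metric.
\end{enumerate}
These metrics have non-constant $f$ unless all the weights are equal.
\end{thm}
\begin{proof}
Assume \eqref{star}. Proposition~\ref{minimum} gives $f$ with vanishing Futaki invariant, and $a_l=Cb_lP(b_l)$ by Proposition~\ref{formal}. Theorem~\ref{main} applies directly in case (a), and by Lemma~\ref{weights} in case (b). Necessity in (a) follows from Proposition~\ref{formal} and Lemma~\ref{necessary}. Finally, $b_i=b_j$ implies $a_i=a_j$.
\end{proof}

For instance, $\C P^3_{a,3,2,1}$ with $a\ge3$ carries a toric cKEM metric exactly when $a\le6$.

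\section{Further observations}\label{s:further}
\subsection{Unstable quadrilaterals}
Condition (i) of Theorem~\ref{main} cannot be added to the equivalent conditions of \cite[Thm.~5]{AM}. The example below uses the formal ambitoric solutions of \cite{ACG}.

\begin{prop}
There is a compact toric $4$-orbifold with $b_2=2$ and a positive affine function $f$ such that the Futaki invariant vanishes, but $\F(\varphi)<0$ for some convex piecewise affine $\varphi$.
\end{prop}
\begin{proof}
For small $\epsilon>0$ put
\[
A(z)=\epsilon(z-2)(z-3)(z-4)(5-z),\qquad B(z)=z-z^3-A(z).
\]
Then $B$ has simple roots $y_0,y_1$ near $0,1$, and is positive between them. The map $(x,y)\mapsto(1,xy)/(x+y)$ sends $[2,5]\times[y_0,y_1]$ onto a convex quadrilateral, and coordinate lines to segments. Consider the tensor
\[
\bH=\frac{x+y}{x-y}\big(A(x)\,\partial_x\otimes\partial_x+B(y)\,\partial_y\otimes\partial_y\big).
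\]
This is the positive regular ansatz of \cite[\S4.2]{AM} with $q(z)=2z$. It satisfies the boundary conditions for a labelling determined by the slopes of $A$ and $B$ at the end points. The function
\[
s=-\sum_{i,j}\bH_{ij,ij}=-\frac{(x+y)^4}{x-y}\Big(\partial_x^2\frac{A(x)}{(x+y)^3}+\partial_y^2\frac{B(y)}{(x+y)^3}\Big)
\]
is affine on the quadrilateral. As $\epsilon\to0$ it tends to $6(xy+1)/(x+y)$, so $s>0$ for small $\epsilon$. By \eqref{parts}, $\F^{1,s}$ vanishes on affine functions.

Let $\ell$ be a non-zero affine function vanishing on $\{x=7/2\}$. By the computation in the proof of \cite[Cor.~3]{AM}, $\F^{1,s}(\max(\ell,0))$ is the integral of $\bH(d\ell,d\ell)$ along this segment. It is negative because $A(7/2)<0$.

The affine function $s$ is determined by the vanishing of $\F^{1,s}$ on affine functions. It depends continuously on the labelled quadrilateral, and has rational coefficients when the labels do. Both strict inequalities therefore survive a small perturbation to rational labels. Twisting by $\lambda=s$ then gives a rational labelled quadrilateral with weights $(f^{-3},f^{-5})$, where $f=1/s$ is positive and affine on it.
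\end{proof}

\subsection{What remains open}
One would like to prove Theorem~\ref{main} for every $m$ and $f$, and to show that \eqref{star} characterizes existence in every dimension, with $f$ unique up to scale. We fall short of this. Propositions~\ref{formal} and \ref{minimum} hold without restriction, so the hypothesis $f_m\le2f_1$ enters only through the positivity of $P(T)-\Lambda$. A formal expansion suggests that this tensor is not always positive when $m$ is large, so a different formal solution may be needed. We have not proved the necessity of \eqref{star} for $m\ge4$, nor the uniqueness of $f$. The case $b_2=2$, $m\ge3$ is not treated here.

\end{document}
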